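\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cl}{\mathcal L}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The optimal Hurst range for the modelled rough heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs; regularity structures; fractional sheet; renormalization; variance blow-up.}
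\subjclass[2020]{60H15, 60H17, 60G22, 60L30}

\begin{abstract}
We consider the heat equation on the real line with a non-linear multiplicative perturbation, driven by a space-time fractional noise of Hurst index $(H_1,H_2)$. We prove that its renormalized smooth approximations converge whenever $2H_1+H_2>\frac54$. The convergence is global in time and needs no support condition on the non-linearity.

This range cannot be enlarged. When $2H_1+H_2\le\frac54$, we exhibit non-linearities for which no choice of the renormalization constants gives convergence, even locally in time.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

Let $X$ be a fractional sheet with Hurst index $(H_1,H_2)\in(0,1)^2$, and set $\xi=\partial_t\partial_xX$. This is a centred stationary Gaussian distribution on $\R^2$. Its spectral density is a constant multiple of
\[
\nu_H(k)=|\omega|^{1-2H_1}|\eta|^{1-2H_2},\qquad k=(\omega,\eta)\in\R^2 .
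\]
With $\cl=\partial_t-\partial_x^2$, we are interested in the equation
\begin{equation}\label{eq:formal}
\cl Y=F(x,Y)\,\xi,\qquad Y(0,\cdot)=\Psi,\qquad t\ge0,\ x\in\R .
\end{equation}
The parabolic regularity of $\xi$ is just below $\beta_0-2$, where
\[
\beta_0:=2H_1+H_2-1 .
\]
So \eqref{eq:formal} is subcritical in the sense of \cite{Hai14} when $2H_1+H_2>1$, and the product has to be renormalized when $2H_1+H_2\le2$.

Deya \cite{De16} proved convergence of renormalized Fourier approximations of \eqref{eq:formal} for $2H_1+H_2>\frac53$, up to a random time, for $F$ compactly supported in $x$. He conjectured that the method would reach the line $2H_1+H_2=1$. He also raised the questions of the support condition and of the dependence on the approximation. In \cite{De17} he lowered the threshold to $\frac32$. White noise is treated on the torus in \cite{HP15}, and the linear equation is studied in \cite{HL18,CDOT21}.

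The general convergence theorems for renormalized models cover only part of what remains. The theorem of \cite{CH16} requires a covariance that is smooth away from the origin, and that of $\xi$ is singular along a coordinate axis unless $H_1=H_2=\frac12$. The results of \cite{LOTT24,HS24,BH23} assume a spectral gap inequality in an isotropic Sobolev space. This provides the model when $H_1,H_2\le\frac12$ and $2H_1+H_2>\frac54$. As soon as one index exceeds $\frac12$, however, $\nu_H$ is unbounded along an axis and the inequality fails at the scaling exponent.

The value $\frac54$ is where the variance of the first iterated integral blows up. For $H_1=\frac12$ it corresponds to the condition $H_2>\frac14$ of the It\^o theory \cite{HHLNT17}. Beyond such thresholds, limits in law with a vanishing coupling constant have been obtained in \cite{Hai25,GH26,DG26}.

Global existence in the whole subcritical regime was recently proved on the torus \cite{ES26,SS26}. For the generalized parabolic Anderson model on the whole plane, it is known for noises of regularity larger than $1-\sqrt5$ \cite{SZZ26}.

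\smallskip

Let us describe our approximations. Fix a bounded measurable $m:\R^2\to\mathbb C$, decaying faster than any power, such that
\[
m(-k)=\overline{m(k)},\qquad m(\omega,-\eta)=m(\omega,\eta),\qquad |m(k)-1|\lesssim|\omega|^{1/2}+|\eta| .
\]
Let $\xi^n$ be the image of $\xi$ under the Fourier multiplier $m_n(k)=m(4^{-n}\omega,2^{-n}\eta)$. The choice $m=\mathbf 1_{[-1,1]^2}$ is the one of \cite{De16}. Convolution with a mollifier that is even in $x$ is another example.

The counterterms are indexed by rooted trees $\tau$, and $|\tau|$ denotes the number of vertices. Let $C_b^\infty$ be the space of functions $F(x,y)$ on $\R^2$ that are bounded together with all their derivatives. For the one-vertex tree set $\Upsilon_\bullet=F$. If the root of $\tau$ carries $k_i$ copies of pairwise distinct trees $\tau_i$, set
\[
\Upsilon_\tau=\big(\partial_y^{\,\sum_ik_i}F\big)\prod_i\frac{\Upsilon_{\tau_i}^{k_i}}{k_i!} .
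\]
For the two-vertex tree this gives $F\,\partial_yF$. Given a finite set $\TT$ of trees and constants $c^n(\tau)$, consider the equation
\begin{equation}\label{eq:ren}
\cl Y^n=F(x,Y^n)\,\xi^n-\sum_{\tau\in\TT,\ |\tau|\ge2}c^n(\tau)\,\Upsilon_\tau(x,Y^n),\qquad Y^n(0,\cdot)=\Psi^n .
\end{equation}
The field $\xi^n$ is smooth and grows at most linearly in $x$. Hence, for $\Psi^n\in L^\infty(\R)$, Picard iteration provides a unique mild solution on $\R_+\times\R$.

\begin{theorem}\label{thm:conv}
Assume that $2H_1+H_2>\frac54$. Let $\TT=\{\tau:|\tau|\beta_0\le2\}$, and let $c^n(\tau)$ be the deterministic constants defined by \eqref{eq:bphz} for the noise $\xi^n$. Let $F\in C_b^\infty$, and let $\Psi^n\to\Psi$ in $L^\infty(\R)$. Then, almost surely, there is a function $Y$ on $\R_+\times\R$ with the following properties.

\noindent $(i)$ $Y^n\to Y$ in $L^\infty([0,T]\times[-R,R])$ for all $T,R>0$. If $F(x,\cdot)=0$ for $x$ outside a compact set, the convergence holds in $L^\infty([0,T]\times\R)$.

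\noindent $(ii)$ $Y^n\to Y$ in the parabolic H\"older space $\mathcal C^\theta(\mathfrak K)$, for every compact $\mathfrak K\subset(0,\infty)\times\R$ and every $\theta<\min(1,\beta_0)$.

\noindent Moreover, any two choices of $m$ give almost surely the same limit $Y$.
\end{theorem}

The trees in $\TT$ have at most seven vertices. For $\frac53<2H_1+H_2\le2$, only the two-vertex counterterm is present, and \eqref{eq:ren} is the equation of \cite{De16}. Our second result shows that the range in Theorem \ref{thm:conv} is optimal. In particular, it disproves the conjectured extension to $2H_1+H_2>1$.

\begin{theorem}\label{thm:div}
Assume that $2H_1+H_2\le\frac54$, and take $m=\mathbf 1_{[-1,1]^2}$. Let $F\in C_b^\infty$ satisfy $F(x,y)=y$ on $[-1,1]\times[\frac12,2]$. There are two smooth bounded initial conditions $\Psi_0,\Psi_1$ such that the following holds for all finite sets $\TT=\TT_n$ and all deterministic constants $c^n(\tau)$. There is no almost surely positive random time $S$ for which the solutions of \eqref{eq:ren} started from $\Psi_0$ and from $\Psi_1$ both converge in probability in $L^\infty([0,S]\times[-1,1])$.
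\end{theorem}

Such an $F$ can be taken compactly supported in $x$. Note that the theorem concerns the solutions themselves, and not only their perturbative expansion.

\smallskip

The paper is organized as follows. Section \ref{sec:mod} is deterministic. We lift the equation to a regularity structure, using a scalar version of the recursive renormalization of \cite{Bru18,BHZ19,BCCH21}, and prove a global stability estimate with exponential weights. The a priori bound behind this estimate is the comparison argument of Esquivel and Schwarzfischer \cite{ES26}.

Section \ref{sec:model} contains the stochastic estimates. We decompose stationary amplitudes along scales, as in Duch's flow approach \cite{Du25}, and control their fluctuations by the Poincar\'e inequality, as in \cite{LOTT24,HS24}. The anisotropy of $\nu_H$ then enters through one almost-orthogonality lemma, which suffices for all trees with at least four vertices. Trees with two or three vertices are computed directly. They exhibit a cancellation, due to the presence of a single noise, which lets us reach values $H_1\le\frac14$.

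Theorem \ref{thm:div} is proved in Section \ref{sec:div}. We combine the convexity of the Cole--Hopf transformed equation with a small dilation of the noise, in the spirit of Chatterjee's lower bounds on fluctuations \cite{Cha19}.

\subsection{Further work}

\noindent\textbf{(1)} For $H_1=\frac12$, we do not extend the identification of $Y$ with the It\^o solution beyond the cases treated in \cite{De16,De17,HP15}.

\noindent\textbf{(2)} Theorem \ref{thm:div} is limited to non-linearities that are locally linear. In view of \cite{DG26}, for a general $F$ and $1<2H_1+H_2\le\frac54$, we expect that a vanishing coupling constant leads to a limit in law, driven by a white noise with coefficient $F\partial_yF$.

\subsection{Notation}

For $z=(t,x)$ we set $\|z\|=|t|^{1/2}+|x|$, and $B(z,\la)$ denotes the corresponding closed ball. In the length $|\ell|$ of a multi-index, time derivatives count twice. The scales $\la,\mu$ always belong to $\{1,\frac12,\frac14,\dots\}$. For a function of one or several space-time variables, we write
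\[
\|f\|_{r,\la}=\max_{|\ell|\le r}\la^{|\ell|}\|\partial^\ell f\|_\infty .
\]

Let $G$ be the heat kernel. As in \cite[Lemmas 5.5 and 7.7]{Hai14}, we fix a kernel $K$, even in $x$ and supported in $B(0,1)\cap\{t\ge0\}$, such that $G-K$ is smooth and $K$ annihilates polynomials up to a large degree. Set
\[
K^\la(t,x)=\la^{-1}K(\la^{-2}t,\la^{-1}x),\qquad K_\la=K^\la-K^{\la/2}.
\]
Then $K^\la=\sum_{\mu\le\la}K_\mu$. Each $K_\la$ is smooth, is supported in $B(0,\la)$, and satisfies $\|K_\la\|_{r,\la}\lesssim\la^{-1}$.

Models and the spaces $\cd^{\gamma,\eta}$ of singular modelled distributions are those of \cite[Definitions 2.17 and 6.2]{Hai14}. We take the order $r$ of the test functions as large as needed. This does not affect the theory \cite[Proposition 3.32]{Hai14}.

\section{Modelled equation}\label{sec:mod}

In this section we fix
\[
\boxed{\beta\in(\tfrac14,2)\setminus\mathbb Q}\qquad\text{and}\qquad\TT=\{\tau:|\tau|\beta<2\}.
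\]
The letter $\xi$ stands here for an arbitrary smooth function, and $c(\tau)$, for $\tau\in\TT$ with $|\tau|\ge2$, are arbitrary constants. We set $\zeta_\tau=\xi$ if $|\tau|=1$, and $\zeta_\tau=-c(\tau)$ otherwise.

\subsection{Setting}

Let $\mathbb V$ be the free commutative algebra generated by a symbol $\mathsf X$ and, recursively, by one symbol $[v]$ for each monomial $v$ with $\deg v<2-\beta$. The degree is additive, with
\[
\deg\mathbf 1=0,\qquad\deg\mathsf X=1,\qquad\deg[v]=\deg v+\beta .
\]
We extend $v\mapsto[v]$ linearly.

A monomial $v=\mathsf X^k\prod_j[v_j]$ defines a rooted tree $\tau(v)$, whose root $o$ carries the trees $\tau(v_j)$. Each vertex $i$ comes with a power $k_i$ of $\mathsf X$, and each vertex $i\ne o$ with a generator $[v_i]$. Thus
\begin{equation}\label{eq:deg}
\deg v+\beta=|\tau(v)|\,\beta+\textstyle\sum_ik_i .
\end{equation}
For a subtree $\sigma\subset\tau(v)$ containing $o$, let $\partial\sigma$ be the set of vertices outside $\sigma$ whose parent lies in $\sigma$, and put
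\[
v_\sigma=\prod_{i\in\sigma}\mathsf X^{k_i}\prod_{i\in\partial\sigma}[v_i].
\]

Let $V\subset\mathbb V$ be spanned by the monomials of degree less than $2$, with the truncated product. The model space consists of $V$, the remaining abstract polynomials, and symbols $\Xi v$ of degree $\deg v+\beta-2<0$. The integration map is $\mathcal I(\Xi v)=[v]$. The structure group consists of the algebra automorphisms $\Gamma$ such that
\[
\Gamma\mathsf X-\mathsf X\in\R\mathbf 1,\qquad\Gamma[v]-[\Gamma v]\in\operatorname{span}\{\mathsf X^k:k<\deg[v]\}.
\]
They are extended by $\Gamma(\Xi v)=\Xi\,\Gamma v$, and by translations on the other polynomials.

For $z=(t,x)$, we define $\Pi_z$ recursively. It is multiplicative on monomials, $\Pi_z\mathsf X(t',x')=x'-x$, and
\begin{equation}\label{eq:Pi}
\Pi_z(\Xi v)=\sum_{\sigma\ni o}\zeta_\sigma\,\Pi_zv_\sigma,\qquad
\Pi_z[v]=(\mathrm{Id}-\mathrm T_z^{\deg[v]})\big(K*\Pi_z(\Xi v)\big).
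\end{equation}
Here $\mathrm T_z^a$ is the Taylor polynomial at $z$ made of the terms of degree less than $a$.

\begin{lemma}\label{lem:alg}
For all $z,z'$, there is a unique $\Gamma_{zz'}$ in the structure group such that $\Pi_z\Gamma_{zz'}=\Pi_{z'}$.
\end{lemma}

\begin{proof}
Define an algebra morphism $\delta:\mathbb V\to\mathbb V\otimes\mathbb V$ by
\[
\delta\mathsf X=\mathbf 1\otimes\mathsf X,\qquad\delta[v]=\mathbf 1\otimes[v]+([\,\cdot\,]\otimes\mathrm{Id})\delta v .
\]
Then $\delta v=\sum_{\sigma\ni o}b_\sigma\otimes v_\sigma$, where $b_\sigma$ is the $\mathsf X$-free monomial with tree $\sigma$.

We claim that $\delta\Gamma=(\mathrm{Id}\otimes\Gamma)\delta$ for every $\Gamma$ in the structure group. It suffices to check this on generators. Write $\Gamma[v]=[\Gamma v]+p$ with $p$ a polynomial. Since $\delta p=\mathbf 1\otimes p$, we have
\[
\delta\Gamma[v]=\mathbf 1\otimes\Gamma[v]+([\,\cdot\,]\otimes\mathrm{Id})\delta\Gamma v,
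\]
and the claim follows by induction. Consequently, the map $\mathsf Cv=\sum_{|\sigma|\ge2}c(\sigma)v_\sigma$ commutes with $\Gamma$.

Suppose now that $\Gamma=\Gamma_{zz'}$ has been constructed on the generators with fewer vertices than $[v]$. Then
\[
\Pi_z(\Xi\,\Gamma v)=\xi\,\Pi_z\Gamma v-\Pi_z\Gamma\mathsf Cv=\Pi_{z'}(\Xi v).
\]
Hence $\Pi_{z'}[v]-\Pi_z[\Gamma v]$ is a polynomial of degree less than $\deg[v]$. This determines $\Gamma[v]$.
\end{proof}

We denote by $Z(\xi,c)=(\Pi,\Gamma)$ the resulting smooth model. The analytic bounds are established in Lemma \ref{lem:det}.

\subsection{Solving the modelled equation}

Fix $\gamma\in(2-\beta,2)$ such that no monomial has its degree in $[2-\beta,\gamma]$. If $\beta<1$, then $\gamma>\beta$. If $\beta>1$, we may take $\gamma<1$ arbitrarily close to $1$.

Fix also a horizon $T$ and a bounded set $\mathscr F\subset C_b^\infty$ that is stable under translations in $y$. For $j\in\Z$, set $I_j=[j-1,j+1]$. We write $\|Z\|_j$ and $\|Z;Z'\|_j$ for the model norm and distance on $[-3,T+3]\times I_j$.

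For $R\ge1$ and $M\ge2$, we call $(F,Z,\Psi)$ an \emph{$(R,M)$-datum} if:
\begin{itemize}
\item $F\in\mathscr F$ and $F(x,\cdot)=0$ for $|x|\ge R$;
\item $Z=Z(\xi,c)$ and $\|Z\|_j\le M$ for $|j|\le R+9$;
\item $\|\Psi\|_\infty\le M$.
\end{itemize}
The associated function $Y$ is the mild solution of \eqref{eq:ren} with $(\xi,c,\Psi)$ in place of $(\xi^n,c^n,\Psi^n)$. To compare two data, we set, for $\iota\in\{0,1\}$,
\[
N_\iota(f)=\sup e^{-\iota|x|}|f|,\qquad D_\iota=\sup_je^{-\iota|j|}\Delta_j,
\]
where
\[
\Delta_j=\mathbf 1_{\{|j|\le R+9\}}\big(\|Z;Z'\|_j+\mathbf 1_{\{F\ne F'\text{ on }I_j\times\R\}}\big).
\]

\begin{proposition}\label{prop:local}
There is $q\ge1$, independent of $R$ and $M$, with the following property. Consider two $(R,M)$-data, start the equations at a time $t_0\in[0,T]$, and set $h=M^{-q}$. Then, on $[t_0,t_0+h]\times\R$,
\[
|Y-G_{t-t_0}\Psi|\le1,\qquad N_\iota(Y-Y')\le M^q\big(N_\iota(\Psi-\Psi')+D_\iota\big).
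\]
Besides, the $\mathcal C^{\beta\wedge\gamma}$ norm of $Y$ on $[t_0+\frac h2,t_0+h]\times\R$ is at most $M^{2q}$.
\end{proposition}

\begin{proof}
We may take $t_0=0$. For a $V$-valued $U$ with $\mathbf 1$-component $u$, set
\[
\mathbf F(U)=\sum_{a,b\ge0}\frac{\partial_x^a\partial_y^bF(x,u)}{a!\,b!}\,\mathsf X^a(U-u\mathbf 1)^b,
\]
truncated at degree $\gamma$. We rely on the following results. In each of them, the norm of the output on $I_j$ only involves the inputs on a bounded neighbourhood of $I_j$.

(a) The map $U\mapsto\mathbf F(U)$ sends $\cd^{\gamma,0}$ into itself and is locally Lipschitz in $(U,Z)$; see \cite[Proposition 6.13]{Hai14} and \cite[Proposition 3.11]{HP15}. Multiplication by $\Xi$ is an isometry into $\cd^{\gamma+\beta-2,\beta-2}$.

(b) Since $\gamma+\beta-2>0$ and $\beta-2>-2$, every $f$ in the latter space has a unique reconstruction $\mathcal Rf\in\mathcal C^{\beta-2}$, which is locally Lipschitz in $(f,Z)$. For a smooth model, it equals $(\Pi_zf(z))(z)$ off $\{t=0\}$. See \cite[Proposition 6.9 and Remark 3.15]{Hai14}.

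(c) There is a linear operator $\mathcal K$ such that $\mathcal{RK}f=K*\mathcal Rf$ and $\mathcal Kf-\mathcal If$ is polynomial-valued. For $f$ vanishing on $\{t\le0\}$, it is bounded into $\cd^{\gamma,0}$ over the time interval $(0,h]$, and locally Lipschitz in $(f,Z)$, with a factor $h^{\beta/4}$ \cite[Proposition 6.16 and Theorem 7.1]{Hai14}. The same bounds hold for the Taylor lift of the convolution of $\mathcal Rf$ with a smooth, compactly supported kernel vanishing on $\{t\le0\}$ \cite[Lemma 7.3]{Hai14}.

The constants in (a)--(c) are polynomial in the norms involved. Indeed, multiplying each basis vector by $M^{-1}$ for each noise it contains reduces us to models of bounded size. Writing $F(x,U)=\tilde F(x,U/N)$ with $\tilde F(x,y)=F(x,Ny)$ reduces us to bounded $U$, and the bounds are linear in finitely many derivatives of $\tilde F$.

For $t\le1$, the kernel $G-K$ is a sum of kernels as in (c), with Gaussian decay in $x$. Let $\mathcal M(U)$ be the resulting lift of the convolution with $G$, applied to $\mathbf 1_{t>0}\,\Xi\,\mathbf F(U)$. It is polynomial-valued for $|x|>R+1$, so the model is only used for $|j|\le R+9$. Let $\mathbf G\Psi$ be the Taylor lift of $G_t\Psi$, and write $\|\cdot\|_j$ for the $\cd^{\gamma,0}$ norm on $(0,h]\times I_j$. The heat kernel bounds give
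\[
\|\mathbf G\Psi\|_j\lesssim\sum_le^{-2|j-l|}\|\Psi\|_{L^\infty(I_l)} .
\]
If $\sup_j\|U-\mathbf G\Psi\|_j\le1$, and similarly for $U'$, then (a)--(c) yield an exponent $q_0$ such that
\begin{align*}
\|\mathcal M(U)\|_j&\le h^{\beta/4}M^{q_0},\\
\|\mathcal M(U);\mathcal M'(U')\|_j&\le h^{\beta/4}M^{q_0}\sum_le^{-2|j-l|}\big(\|U;U'\|_l+\Delta_l\big).
\end{align*}
For $q$ large, the equation $U=\mathbf G\Psi+\mathcal M(U)$ therefore has a unique solution in this ball. Multiply the second inequality by $e^{-\iota|j|}$, take the supremum over $j$, and absorb the term involving $\|U;U'\|$. This gives the Lipschitz bound for the $\mathbf 1$-component $u$ of $U$. The two other bounds on $u$ follow from the definition of $\cd^{\gamma,0}$.

It remains to check that $u=Y$. By (c), the coefficient of $[v]$ in $U$ is the coefficient of $v$ in $\mathbf F(U)$ whenever $\deg[v]<\gamma$. By induction, for an $\mathsf X$-free $v$ with $\deg v<2-\beta$, the coefficient of $v$ in $\mathbf F(U)$ is $\Upsilon_{\tau(v)}(x,u)$. Next, $(\Pi_zv_\sigma)(z)$ vanishes unless $v_\sigma=\mathbf 1$, that is, unless $v$ is $\mathsf X$-free and $\sigma=\tau(v)$. So (b) and \eqref{eq:Pi} give
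\[
\mathcal R\big(\mathbf 1_{t>0}\,\Xi\,\mathbf F(U)\big)=\mathbf 1_{t>0}\sum_{\tau\in\TT}\zeta_\tau\Upsilon_\tau(x,u).
\]
This is the right-hand side of \eqref{eq:ren}.
\end{proof}

\begin{proposition}\label{prop:global}
There is $q_1$, independent of $R$ and $M$, such that any two $(R,M)$-data satisfy, on $[0,T]\times\R$,
\[
N_\iota(Y-Y')\le\exp(M^{q_1})\big(N_\iota(\Psi-\Psi')+D_\iota\big).
\]
For $s\in(0,1]$, the $\mathcal C^{\beta\wedge\gamma}$ norm of $Y$ on $[s,T]\times\R$ is at most $(M/s)^{q_1}$.
\end{proposition}

\begin{proof}
We first bound $Y$ as in \cite{ES26}. Let $Y_a$ be the solution started from a constant $a$ at time $t_0$. Then $Y_a-a$ solves the equation associated with $F(\cdot,\cdot+a)\in\mathscr F$, started from $0$. By Proposition \ref{prop:local}, $|Y_a-a|\le1$ during a time $M^{-q}$, whatever the value of $a$.

The right-hand side of the equation is a bounded function of $(t,x,Y)$ that is Lipschitz in $Y$, so the comparison principle applies. Hence $\|Y(t)\|_\infty$ increases by at most $1$ over each time interval of length $M^{-q}$. On $[0,T]$ it is thus bounded by $M_1=M+1+TM^q$.

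We can now apply Proposition \ref{prop:local}, with $M_1$ in place of $M$, on $\lceil TM_1^q\rceil$ consecutive intervals. The resulting Lipschitz constant is at most $(2M_1^q)^{TM_1^q+1}$. For the H\"older bound, use $\max(M_1,1/s)$ in place of $M$ and let $t_0$ vary.
\end{proof}

\section{Construction of the model}\label{sec:model}

\subsection{Preliminaries and main statements}

Assume that $\beta_0>\frac14$, and set
\[
\Theta=\max(2H_1,1)+\max(H_2,\tfrac12).
\]
We have $\Theta<4\beta_0+1$. Indeed, $\Theta<2$ if $H_1\le\frac12$, and $\Theta<\beta_0+\frac32$ otherwise. Fix a small $\ep\in(0,H_1\wedge H_2)$ and an irrational $\beta$ such that
\[
\boxed{\tfrac14<\beta<\beta_1:=\beta_0-3\ep,\qquad\Theta<4\beta_1+1,}
\]
and such that $[\beta,\beta_0)$ contains no number of the form $2/j$ with $j\in\mathbb N$. The sets $\TT$ of Theorem \ref{thm:conv} and of Section \ref{sec:mod} then coincide.

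Define the weight
\[
\varpi(k)=\nu_H(k)(1+|\omega|^{2\ep})(1+|\eta|^{2\ep})=\sum_a\nu_a(k),
\]
where $a$ runs over $\{H_1,H_1-\ep\}\times\{H_2,H_2-\ep\}$. For a weight $w$, we write $\|g\|_w^2=\int|\hat g|^2w$.

Fix a large constant $C_0$. Let $\mathcal N$ be the class of centred stationary Gaussian fields whose spectral density is even in $\eta$, has moments of all orders, and is at most $C_0\varpi$. All the estimates below are uniform over $\xi\in\mathcal N$.

Let $\tau\in\TT$. Each edge $e$ joins a parent $e^-$ to a child $e^+$. Given a set $S$ of edges, let $\tau/S$ be the family of connected components of the graph whose edge set is $S$. Each component is a rooted tree. For a smooth function $f$ of the variables $(z_i)_{i\in\tau}$, define the \emph{amplitude}
\begin{equation}\label{eq:amp}
A_\tau^\la(f)=\sum_S\int f\big((z_i)_{i\in\tau}\big)\prod_{e\notin S}K^\la(z_{e^-}-z_{e^+})\prod_{\sigma\in\tau/S}\zeta_\sigma(z_\sigma)\,dz_\sigma ,
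\end{equation}
with the convention that $z_i=z_\sigma$ for $i\in\sigma$.

For $|\tau|\ge2$, the constant $c(\tau)$ appears in \eqref{eq:amp} only through the term $-c(\tau)\int f(z,\dots,z)\,dz$. By stationarity, we can therefore define these constants recursively by the BPHZ condition
\begin{equation}\label{eq:bphz}
\E\,A_\tau^1(f)=0\quad\text{whenever }f=\varphi(z_o),\ \varphi\in C_c^\infty(\R^2).
\end{equation}
For instance, the constant of the two-vertex tree is $\E[\xi(0)(K*\xi)(0)]$.

Let $\cb_\tau^r(z,\la)$ be the set of smooth $f$ with $\|f\|_{r,\la}\le1$ that vanish unless $z_o\in B(z,\la)$. For such $f$, the amplitude $A^\la_\tau(f)$ only depends on the values of $f$ on $B(z,8\la)^\tau$. After multiplication by a cut-off, we may thus assume that $f$ is supported in $B(z,9\la)^\tau$.

A Fourier series expansion then separates the variables. There are functions $e_p$, $p\in\Z^2$, supported in $B(z,10\la)$, with $\|e_p\|_{r,\la}\lesssim(1+|p|)^r$ for every $r$, such that the following holds. For every $N$ there is $r'$ for which each $f\in\cb^{r'}_\tau(z,\la)$ can be written
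\begin{equation}\label{eq:sep}
f=\sum_{\mathbf p\in(\Z^2)^\tau}f_{\mathbf p}\bigotimes_{i\in\tau}e_{p_i},\qquad|f_{\mathbf p}|\lesssim(1+|\mathbf p|)^{-N}.
\end{equation}

Our first statement is deterministic. For a set $\mathfrak K$, let $\mathcal A(\mathfrak K)$ be the supremum of $\la^{-|\tau|\beta-1}|A_\tau^\la(f)|$ over all $\tau\in\TT$, all $\la$, all $z\in\mathfrak K$ and all $f\in\cb_\tau^r(z,\la)$.

\begin{lemma}\label{lem:det}
There is $C$ such that the norm of $Z(\xi,c)$ on any ball $B(z_0,1)$ is at most $C\big(1+\mathcal A(B(z_0,C))\big)^C$.
\end{lemma}

\begin{proof}
The implicit constants below are polynomial in $\mathcal A$. We show by induction on $|\tau(v)|$ that, for each fixed $L\ge1$ and each $\varphi$ supported in $B(z,L\la)$,
\begin{equation}\label{eq:Pibound}
|\langle\Pi_z(\Xi v),\varphi\rangle|\lesssim\la^{\deg v+\beta+1}\|\varphi\|_{r,\la}.
\end{equation}
This is the model bound for $\Xi v$.

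For each vertex $i\ne o$, write $\Pi_z[v_i]=K^\la*\Pi_z(\Xi v_i)+\psi_i$. Set $a=\deg[v_i]$ and $g_\mu=K_\mu*\Pi_z(\Xi v_i)$. Then
\[
\psi_i=\sum_{\mu>\la}(g_\mu-\mathrm T_z^ag_\mu)-\sum_{\mu\le\la}\mathrm T_z^ag_\mu .
\]
By induction, $|\partial^\ell g_\mu|\lesssim\mu^{a-|\ell|}$ on $B(z,(L+8)\mu)$. Since $a$ is not an integer, Taylor's formula and summation over $\mu$ give
\[
|\partial^\ell\psi_i|\lesssim\la^{a-|\ell|}\quad\text{on }B(z,(L+8)\la).
\]

Now expand $\Pi_z(\Xi v)$ by \eqref{eq:Pi}. In each factor $\Pi_z[v_i]$, select either $\psi_i$ or the convolution with $K^\la$, and in the latter case expand again. Let $\sigma$ be the subtree formed by all the vertices reached in this way. Collecting terms according to $\sigma$, we obtain
\[
\langle\Pi_z(\Xi v),\varphi\rangle=\sum_{\sigma\ni o}A_\sigma^\la\Big(\varphi(z_o)\prod_{i\in\sigma}(x_i-x)^{k_i}\prod_{i\in\partial\sigma}\psi_i(z_{\mathrm{parent}(i)})\Big).
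\]
By \eqref{eq:deg}, the powers of $\la$ in each term add up to
\[
|\sigma|\beta+1+\sum_{i\in\sigma}k_i+\sum_{i\in\partial\sigma}\deg[v_i]=\deg v+\beta+1 .
\]
This proves \eqref{eq:Pibound}.

The remaining bounds follow by another induction on the number of vertices. By Hairer's extension theorem \cite[Theorem 5.14, Lemmas 5.19 and 5.21]{Hai14}, the model bounds on a sector containing $\Xi v$ imply the bounds on $\Pi[v]$ and $\Gamma[v]$. The bounds on $\Gamma$ pass to products, and to the symbols $\Xi v$, by multiplicativity. Finally, for $v\in V$, the value $\Pi_zv(z')$ is the $\mathbf 1$-component of $\Gamma_{z'z}v$, which bounds $\Pi$ on $V$.
\end{proof}

For a polynomial functional $\Phi$ of $\xi$, let $\nabla\Phi$ be the random function defined by
\[
\frac d{ds}\Phi(\xi+s\psi)\Big|_{s=0}=\int\psi\,\nabla\Phi ,
\]
and set $\tn\Phi^2=\E\,\Phi^2+\E\|\nabla\Phi\|_\varpi^2$. The main estimate of the paper is the following.

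\begin{proposition}\label{prop:main}
Let $\xi\in\mathcal N$, and let $c$ be given by \eqref{eq:bphz}. There is $r$ such that, for all $\tau\in\TT$, all $\la$, all $z$ and all $f\in\cb_\tau^r(z,\la)$,
\begin{equation}\label{eq:main}
\tn{A_\tau^\la(f)}\lesssim\la^{|\tau|\beta_1+1}.
\end{equation}
\end{proposition}

The proof is given in Sections \ref{sec:proofmain} and \ref{sec:tech}. We first derive its consequences. Let $Z^n=Z(\xi^n,c^n)$, and let $\tilde Z^n$ be the model obtained from another multiplier $\tilde m$.

\begin{corollary}\label{cor:model}
For every $p\ge1$, uniformly in $n$ and $j$,
\[
\E\|Z^n\|_j^p\lesssim1,\qquad\E\|Z^n;Z^{n+1}\|_j^p+\E\|Z^n;\tilde Z^n\|_j^p\lesssim2^{-n\ep p}.
\]
\end{corollary}

\begin{proof}
Increase $r$ if necessary. By \eqref{eq:sep}, the supremum of $|A_\tau^\la(f)|$ over $f\in\cb^r_\tau(z,\la)$ is bounded by a convergent weighted sum of amplitudes with deterministic test functions. By \eqref{eq:main} and hypercontractivity, its $L^p(\Omega)$ norm is $O(\la^{|\tau|\beta_1+1})$.

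A bounded set is covered by $O(\la^{-3})$ balls of radius $\la$. Since $\beta<\beta_1$, we can sum over these balls and over $\la$ when $p$ is large. With Lemma \ref{lem:det}, this bounds all moments of $\|Z(\xi,c)\|_j$, uniformly over $\xi\in\mathcal N$ and $j$.

For $s\in[0,1]$, set $\xi^{(s)}=\xi^n+s\,2^{n\ep}(\xi^{n+1}-\xi^n)$. Since
\[
|m_{n+1}-m_n|\lesssim2^{-n\ep}(|\omega|^{1/2}+|\eta|)^\ep,
\]
these fields belong to $\mathcal N$. Their constants \eqref{eq:bphz}, and hence the components of their models $Z^{(s)}$, are polynomials in $s$ of bounded degree. Lagrange interpolation at finitely many fixed nodes $s_i\in[0,1]$ gives
\[
\|Z^{(0)};Z^{(s)}\|_j\lesssim s\max_i\|Z^{(s_i)}\|_j .
\]
Taking $s=2^{-n\ep}$ yields the bound on $\|Z^n;Z^{n+1}\|_j$. The same argument applies to $\tilde Z^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Fix $T$, and choose $\beta$ and $\gamma$ such that $\theta<\beta\wedge\gamma$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $R\in\{1,2,4,\dots\}$, set $F_R=\chi(x/R)F$. These functions and their translates in $y$ form a bounded set $\mathscr F\subset C_b^\infty$. Let $q_1$ be given by Proposition \ref{prop:global}, and let $Y^{n,R}$ be the solution associated with $(F_R,Z^n,\Psi^n)$.

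By Corollary \ref{cor:model}, the random variables
\[
\|Z^1\|_j+\sum_n\|Z^n;Z^{n+1}\|_j
\]
have moments of all orders, uniformly in $j$. By the Borel--Cantelli lemma, there is an almost surely finite $C$ such that, for all $n$ and $R$, both $(F_R,Z^n,\Psi^n)$ and $(F_{2R},Z^n,\Psi^n)$ are $(4R,M_R)$-data, with $M_R=CR^{1/(2q_1)}$.

Proposition \ref{prop:global} with $\iota=0$ shows that, for fixed $R$, the sequence $(Y^{n,R})_n$ is Cauchy in $L^\infty([0,T]\times\R)$. By the same proposition and the last bound of Corollary \ref{cor:model}, its limit does not depend on $m$. This proves $(i)$ when $F$ is compactly supported in $x$.

Since $F_R=F_{2R}$ for $|x|\le R$, the case $\iota=1$ gives
\begin{equation}\label{eq:tail}
\sup_nN_1(Y^{n,R}-Y^{n,2R})\le\exp\big(C^{q_1}\sqrt R+1-R\big).
\end{equation}
So, as $R\to\infty$, $Y^{n,R}$ converges locally uniformly, and uniformly in $n$. By dominated convergence, its limit is the mild solution $Y^n$. Exchanging the two limits proves $(i)$ and the independence of $m$.

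Finally, the $\mathcal C^{\beta\wedge\gamma}$ norms of $Y^{n,R}$ on $[s,T]\times\R$ grow at most polynomially in $R$, uniformly in $n$. By interpolation with \eqref{eq:tail}, both limits also hold in $\mathcal C^\theta(\mathfrak K)$. This proves $(ii)$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:proofmain}

We use two standard facts. The Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}\Phi\lesssim\E\|\nabla\Phi\|^2_\varpi .
\]
For polynomials of bounded degree, the product rule, H\"older's inequality and hypercontractivity give
\[
\tn{\Phi\Phi'}\lesssim\tn\Phi\,\tn{\Phi'} .
\]

We argue by induction on $|\tau|$, and the order $r$ may increase at each step. If $|\tau|=1$, then $\nabla A^\la_\tau(f)=f$, and by scaling $\|f\|_{\nu_a}\lesssim\la^{2a_1+a_2}\le\la^{\beta_1+1}$. Assume now that $|\tau|\ge2$ and that \eqref{eq:main} holds for all smaller trees.

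\smallskip
\noindent\textbf{Step 1: increments in the scale.} Set $W^\mu=A^\mu_\tau-A^{\mu/2}_\tau$. Write $K^\mu=K^{\mu/2}+K_\mu$ on each edge in \eqref{eq:amp}, and let $\mathcal E$ be the set of edges that carry $K_\mu$. Then
\[
W^\mu(f)=\sum_{\mathcal E\ne\emptyset}\Big(\bigotimes_\sigma A_\sigma^{\mu/2}\Big)\Big(f\prod_{e\in\mathcal E}K_\mu(z_{e^-}-z_{e^+})\Big),
\]
where $\sigma$ runs over the $|\mathcal E|+1$ components of $\tau$ with the edges of $\mathcal E$ removed. These components are all smaller than $\tau$.

For $f\in\cb_\tau^r(z,\mu)$, the last test function has $\|\cdot\|_{r,\mu}$ norm $O(\mu^{-|\mathcal E|})$. Separate its variables by \eqref{eq:sep} and apply the induction hypothesis to each factor. We get
\begin{equation}\label{eq:incr}
\tn{W^\mu(f)}\lesssim\sum_{\mathcal E\neq\emptyset}\mu^{-|\mathcal E|}\prod_\sigma\mu^{|\sigma|\beta_1+1}\lesssim\mu^{|\tau|\beta_1+1}.
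\end{equation}
Moreover, $\xi$ is smooth and $\|K^\mu\|_{L^1}\to0$ as $\mu\to0$. With $f_0(z)=f(z,\dots,z)$, we therefore have
\begin{equation}\label{eq:tele}
A_\tau^\la(f)=-c(\tau)\int f_0+\sum_{\mu\le\la}W^\mu(f),
\end{equation}
and the series converges for $\tn\cdot$.

\smallskip
\noindent\textbf{Step 2: the expectation.} Let $f\in\cb^r_\tau(z,\la)$ and $\mu\le\la$. Expand $f$ around the root variable:
\[
f=f_0(z_o)+\sum_{i\ne o}f_i(z_o)(x_i-x_o)+\tilde f .
\]
By translation invariance, $\E W^\mu(f_0(z_o))=b_\mu\int f_0$ for a constant $b_\mu$, and $|b_\mu|\lesssim\mu^{|\tau|\beta_1-2}$ by \eqref{eq:incr}. Likewise, $\E W^\mu(f_i(z_o)(x_i-x_o))$ is a multiple of $\int f_i$. This multiple vanishes, by symmetry under $x\mapsto-x$.

On the region where all $\|z_i-z_o\|\le8\mu$, Taylor's formula bounds the $\|\cdot\|_{r',\mu}$ norm of $\tilde f$ by $C(\mu/\la)^2$, provided that $r\ge r'+3$. Use a partition of unity in $z_o$ with $O((\la/\mu)^3)$ elements at scale $\mu$. Then \eqref{eq:incr} gives
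\[
|\E W^\mu(\tilde f)|\lesssim(\la/\mu)^3(\mu/\la)^2\mu^{|\tau|\beta_1+1}=\la\,\mu^{|\tau|\beta_1}.
\]
By \eqref{eq:tele}, condition \eqref{eq:bphz} says that $c(\tau)=\sum_{\mu\le1}b_\mu$. Since $|\tau|\beta_1<2$, it follows that
\begin{equation}\label{eq:mean}
|\E A_\tau^\la(f)|\lesssim\la^3\sum_{\mu>\la}|b_\mu|+\sum_{\mu\le\la}\la\,\mu^{|\tau|\beta_1}\lesssim\la^{|\tau|\beta_1+1}.
\end{equation}
By the Poincar\'e inequality, it only remains to bound $\E\|\nabla A_\tau^\la(f)\|_\varpi^2$.

\smallskip
\noindent\textbf{Step 3: the gradient when $|\tau|\ge4$.} Take a partition of unity $(\chi_b)$ in $z_o$ at scale $\mu$, indexed by a grid of $O((\la/\mu)^2)\times O(\la/\mu)$ points $z_b$. The function $\nabla W^\mu(\chi_bf)$ is supported in $B(z_b,8\mu)$. Apply Lemma \ref{lem:orth} below to each of the four weights $\nu_a$, and then use \eqref{eq:incr}:
\begin{align*}
\E\|\nabla W^\mu(f)\|_\varpi^2&\lesssim(\la/\mu)^{2(2H_1-1)_++(2H_2-1)_+}\sum_b\E\|\nabla W^\mu(\chi_bf)\|_\varpi^2\\
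&\lesssim(\la/\mu)^{2\Theta}\mu^{2|\tau|\beta_1+2}.
\end{align*}
Since $|\tau|\beta_1+1\ge4\beta_1+1>\Theta$, the square roots are summable over $\mu\le\la$. With \eqref{eq:tele}, this proves \eqref{eq:main}.

\smallskip
\noindent\textbf{Step 4: the gradient when $|\tau|\in\{2,3\}$.} We rescale to $\la=1$. Set
\[
\bar\xi(t,x)=\la^{2-\beta_1}\xi(\la^2t,\la x),\qquad\bar c(\sigma)=\la^{2-|\sigma|\beta_1}c(\sigma).
\]
Let $\bar f$ be the rescaled test function, and let $\bar A$ be the amplitudes built from $(\bar\xi,\bar c)$. A change of variables gives $A_\tau^\la(f)=\la^{|\tau|\beta_1+1}\bar A_\tau^1(\bar f)$.

Each $\nu_a$ is homogeneous, and $2a_1+a_2-1\ge\beta_1$. Hence $\bar\xi\in\mathcal N$. For the same reason, the $\varpi$-norm of a gradient with respect to $\xi$ is at most that of the gradient with respect to $\bar\xi$. Finally, \eqref{eq:mean} shows that $(\bar\xi,\bar c)$ satisfies the hypothesis of Lemma \ref{lem:small} below. That lemma completes the induction. \qed

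\subsection{A few technical estimates}\label{sec:tech}

\begin{lemma}\label{lem:orth}
Let $a\in(0,1)^2$, $L\ge1$ and $s_1,s_2>0$. For $1\le i\le N_1$ and $1\le j\le N_2$, let $g_{ij}$ be smooth and supported in $\{|t-is_1|\le Ls_1,\ |x-js_2|\le Ls_2\}$. Then
\[
\Big\|\sum_{i,j}g_{ij}\Big\|_{\nu_a}^2\le C_{a,L}\,N_1^{(2a_1-1)_+}N_2^{(2a_2-1)_+}\sum_{i,j}\|g_{ij}\|^2_{\nu_a}.
\]
\end{lemma}

\begin{proof}
By homogeneity, we may take $s_1=s_2=1$. It suffices to prove the one-dimensional analogue for the norm $\|g\|_a^2=\int|\hat g|^2|\omega|^{1-2a}$. One then applies it in $t$ for fixed $\eta$, and in $x$ for fixed $\omega$.

For $a=\frac12$, the claim follows from the bounded overlap of the supports. The same is true for $a<\frac12$, because then
\[
\|g\|_a^2=C\iint|g(t)-g(s)|^2|t-s|^{2a-2}\,ds\,dt .
\]

For $a>\frac12$, the scalar product has kernel $C|t-s|^{2a-2}$, and $\|g\|_{H^{-1}}\lesssim\|g\|_a$. When $|i-i'|>4L$, this kernel is smooth near the product of the supports of $g_i$ and $g_{i'}$, with derivatives $O(|i-i'|^{2a-2})$. So, for all $i,i'$,
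\[
|\langle g_i,g_{i'}\rangle_a|\lesssim(1+|i-i'|)^{2a-2}\|g_i\|_a\|g_{i'}\|_a .
\]
Schur's test concludes the proof.
\end{proof}

From now on, set $\jb\eta=(1+\eta^2)^{1/2}$ and $\kappa(k)=1+|\omega|+\eta^2$. Note that $\kappa(k+k')\le2\kappa(k)\kappa(k')$ and that $\kappa^{-2}$ is integrable.

\begin{lemma}\label{lem:int}
Set $\rho(k)=\jb\eta^2\kappa(k)^{-2}\varpi(k)$. Then
\[
\int\kappa^{-2}\varpi<\infty,\qquad\sup_k\iint\kappa(k+k_1+k_2)^{-2}\rho(k_1)\rho(k_2)\,dk_1\,dk_2<\infty .
\]
\end{lemma}

\begin{proof}
Let $a_i=H_i-\ep$, so that $2a_1+a_2-1=\beta_1$. The integral of $\varpi$ over the unit square centred at $j\in\Z^2$ is $O(\jb{j_1}^{1-2a_1}\jb{j_2}^{1-2a_2})$. So, for dyadic $R\ge2$, the region $\kappa\asymp R^2$ contributes $O(R^{-2\beta_1})$ to the first integral.

Let $\rho_j$ be the integral of $\rho$ over the same square. By Young's inequality, the second expression is $O(\sum_j\rho_j^2)$. We have
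\[
\sum_{\kappa(j)\asymp R^2}\rho_j^2\lesssim R^{-8}R^{7-4a_2}\big(R^{6-8a_1}+\log R\big)=R^{1-4\beta_1}+R^{-1-4a_2}\log R .
\]
This is summable over dyadic $R$, because $\beta_1>\frac14$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\xi\in\mathcal N$. Assume that the constant of the two-vertex tree $\tau_2$ is such that $|\E A_{\tau_2}^1(f)|\lesssim1$ for all $z$ and all $f\in\cb^{r_0}_{\tau_2}(z,1)$. Then there is $r$ such that
\[
\E\|\nabla A_\tau^1(f)\|_\varpi^2\lesssim1\qquad\text{for }|\tau|\in\{2,3\}\text{ and }f\in\cb_\tau^r(z,1).
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$ and that $f$ is supported in a fixed compact set. Then $\hat f$ decays at any prescribed polynomial rate if $r$ is large. The gradient is the sum of a term in the Wiener chaos of order $|\tau|-1$ and, when $|\tau|=3$, of its mean.

\smallskip
\noindent\emph{The top chaos.} Let $g=f\prod_eK(z_{e^-}-z_{e^+})$. Let $\hat g^{\rm sym}$ be the sum of $\hat g$ over all permutations of its arguments $k_i=(\omega_i,\eta_i)$. The contribution of the top chaos to $\E\|\nabla A^1_\tau(f)\|^2_\varpi$ is at most
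\[
C\int|\hat g^{\rm sym}|^2\prod_i\varpi(k_i)\,dk_i .
\]
With $\bar k=\sum_ik_i$ and $\kappa_i=\kappa(k_i)$, we claim that
\begin{equation}\label{eq:sym}
|\hat g^{\rm sym}|\lesssim\frac1{\kappa(\bar k)}\,\frac{\sum_{i<j}\jb{\eta_i}\jb{\eta_j}}{\prod_i\kappa_i}.
\end{equation}
Given \eqref{eq:sym}, the integral is finite by Lemma \ref{lem:int}. When $|\tau|=3$, the variable that does not appear in $\jb{\eta_i}\jb{\eta_j}$ is integrated against $\kappa^{-2}\varpi$.

To prove \eqref{eq:sym}, set $d(k)=1+\imath\omega+\eta^2$, so that $|d|\asymp\kappa$. Since $\cl K-\delta_0\in C_c^\infty$, we have $\hat K=1/d+O(\kappa^{-2})$. For $\varsigma=\pm1$, the difference $d(k)-\varsigma d(\varsigma(k-p))$ is $O(\kappa(p)\jb\eta^2)$. Therefore
\begin{equation}\label{eq:Khat}
\varsigma\hat K(\varsigma(k-p))=\frac1{d(k)}+O\big(\kappa(p)^2\jb\eta^2\kappa(k)^{-2}\big).
\end{equation}

Below, $\preceq$ denotes an inequality up to fixed powers of $\kappa(p)$, $\kappa(p')$ and $\kappa(\bar k)$. Such factors are absorbed by the decay of $\hat f$. Write $d_i=d(k_i)$, $D=\sum_id_i$ and $J=\max_i\jb{\eta_i}$. The imaginary part of $D$ is the first coordinate of $\bar k$, so $|D|\preceq J^2$. Since $\sum_i\eta_i$ is the second coordinate of $\bar k$, we also have $J^2\preceq\sum_{i<j}\jb{\eta_i}\jb{\eta_j}$. It thus suffices to obtain the bound $J^2/\prod_i\kappa_i$.

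If $|\tau|=2$, then
\[
\hat g^{\rm sym}=C\int\hat f(p,\bar k-p)\big(\hat K(k_1-p)+\hat K(k_2-p)\big)\,dp .
\]
Here $\kappa_1\preceq\kappa_2\preceq\kappa_1$. By \eqref{eq:Khat}, the bracket equals $D/(d_1d_2)$ up to an error $\preceq J^2/(\kappa_1\kappa_2)$. This gives \eqref{eq:sym}.

If $|\tau|=3$, the underlying graph is a path, whose vertices we label $1,2,3$ in order. For suitable signs $\varsigma,\varsigma'$, we have $g=f\,K(\varsigma(z_1-z_2))K(\varsigma'(z_3-z_2))$, and so
\[
\hat g^{\rm sym}=C\iint\hat f(p,\bar k-p-p',p')\sum_{i\ne j}\hat K(\varsigma(k_i-p))\,\hat K(\varsigma'(k_j-p'))\,dp\,dp' .
\]
By \eqref{eq:Khat}, the inner sum equals, up to sign,
\[
\sum_{i\ne j}\Big(\frac1{d_i}+r_i\Big)\Big(\frac1{d_j}+r_j'\Big)=\frac{2D}{d_1d_2d_3}+\sum_i(r_i+r_i')\frac{d_i(D-d_i)}{d_1d_2d_3}+\sum_{i\ne j}r_ir_j',
\]
where $|r_i|+|r_i'|\preceq\jb{\eta_i}^2\kappa_i^{-2}$. Multiply each of the three terms by $\kappa_1\kappa_2\kappa_3$. The first one becomes $\preceq J^2$. The summands of the second one become
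\[
\preceq\jb{\eta_i}^2\kappa_i^{-1}(J^2+\kappa_i)\le2J^2 .
\]
In the third one, the remaining index $l$ satisfies $\kappa_l\preceq\kappa_i+\kappa_j$, so the summands become
\[
\preceq\jb{\eta_i}^2\jb{\eta_j}^2(\kappa_i^{-1}+\kappa_j^{-1})\le2J^2 .
\]
This proves \eqref{eq:sym}.

\smallskip
\noindent\emph{The mean, for $|\tau|=3$.} Set $\phi_f=\E\nabla A_\tau^1(f)$. For a smooth $\psi$, the quantity $\int\psi\phi_f$ is the sum of three terms, according to the vertex at which $\xi$ is replaced by $\psi$.

For the vertex $1$, the term equals $\E A_{\tau_2}^1(\tilde f)$, where
\[
\tilde f(z_2,z_3)=\int K(\varsigma z')\,\psi(z_2+z')\,f(z_2+z',z_2,z_3)\,dz' .
\]
By assumption, it is $O(\|\psi\|_{r_0,1})$. The vertex $3$ is treated in the same way.

For the vertex $2$, write $f$ as a Fourier integral and use $|\hat K(k\pm p)|\lesssim\kappa(p)/\kappa(k)$. The term is then bounded by $C\|\psi\|_\infty\int\kappa^{-2}\varpi$.

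Taking for $\psi$ a plane wave, we find that $|\hat\phi_f(k)|\lesssim\kappa(k)^{r_0}\|f\|_{r_1,1}$ for some $r_1$. By stationarity, differentiating $\phi_f$ amounts to differentiating $f$ along simultaneous translations of all its variables. So, for $r$ large, $\hat\phi_f$ decays at any prescribed polynomial rate, and $\|\phi_f\|_\varpi\lesssim1$.
\end{proof}

\section{Divergence beyond the frontier}\label{sec:div}

We turn to Theorem \ref{thm:div}. From now on, $\beta_0\le\frac14$, and $\xi^n$ is the part of $\xi$ with spectrum in $[-4^n,4^n]\times[-2^n,2^n]$. Let $\Psi_0=1$. Let $\Psi_1$ be smooth with bounded derivatives, and such that
\[
\tfrac34\le\Psi_1\le1,\qquad\Psi_1(0)=1,\qquad\Psi_1(\pm1)=\tfrac34 .
\]
Denote the two corresponding solutions by $Y_0^n$ and $Y_1^n$.

On $[-1,1]\times[\frac12,2]$, we have $\Upsilon_\tau(x,y)=y$ if every vertex of $\tau$ has at most one child, and $\Upsilon_\tau=0$ otherwise. On this set, the counterterm in \eqref{eq:ren} is therefore $C_ny$ for some deterministic $C_n$.

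Assume, for a contradiction, that both sequences converge in probability on $[0,S]\times[-1,1]$. The limits are continuous and equal to $\Psi_0$ and $\Psi_1$ at time $0$. Hence there are a deterministic $T\in(0,1]$ and an event $E$ with $\PP(E)>0$ such that, with $Q=[0,T]\times[-1,1]$,
\begin{equation}\label{eq:good}
\PP(E\setminus G_n)\to0,\qquad G_n:=\Big\{\sup_Q|Y_i^n-\Psi_i|\le\tfrac1{50}\ \text{ for }i=0,1\Big\}.
\end{equation}
Replacing $E$ with $\{\PP(E\,|\,\xi)>0\}$, we may assume that $E$ is measurable with respect to $\xi$. On $G_n$, the functions $\phi_i^n=\log Y_i^n$ solve
\begin{equation}\label{eq:kpz}
\cl\phi=(\partial_x\phi)^2+\xi^n-C_n\quad\text{in }Q .
\end{equation}

\subsection{Estimation of the renormalization constant}

\begin{lemma}\label{lem:Cn}
There is $\delta>0$ such that $C_n-C_{n-1}\ge\delta\,2^{3n/2}$ for infinitely many $n$.
\end{lemma}

\begin{proof}
By summation, it suffices to prove that $C_n\gtrsim2^{3n/2}$ for all large $n$. Take non-negative test functions $\chi\not\equiv0$ and $\chi_1$, supported in the interior of $Q$, with $\chi_1=1$ on the support of $\chi$. On $G_n$, set $\phi=\phi_0^n$ and $\mathcal J_n=\int\chi_1(\partial_x\phi)^2$. Testing \eqref{eq:kpz} against $\chi_1$ gives
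\begin{equation}\label{eq:upper}
\mathcal J_n\le C_n\int\chi_1+\Big|\int\chi_1\xi^n\Big|+\|\cl^*\chi_1\|_{L^1}.
\end{equation}
The middle term is bounded in $L^2(\Omega)$.

To bound $\mathcal J_n$ from below, we use a test function that is correlated with the noise. Set $s_n=2^{n(2-\beta_0)}\ge2^{7n/4}$, so that $\E\,\xi^n(0)^2$ is a fixed multiple of $s_n^2$. Let $\xi^\sharp$ be the part of $\xi$ with spectrum in
\[
\{\tfrac124^n\le|\omega|\le4^n,\ \tfrac122^n\le|\eta|\le2^n\}.
\]
Define $\vartheta=2^ns_n^{-1}\partial_x^{-1}\xi^\sharp$. This field has the law of $\vartheta_0(4^nt,2^nx)$, for a fixed smooth stationary Gaussian field $\vartheta_0$. Put
\[
\varphi=2^{-n}\partial_x(\chi\vartheta),\qquad\Sigma=2^{-n}\cl^*(\chi\vartheta).
\]
Since $\int\varphi=0$ and $\cl^*\varphi=\partial_x\Sigma$, testing \eqref{eq:kpz} against $\varphi$ gives
\begin{equation}\label{eq:lower}
\int\varphi\,\xi^n=-\int\Sigma\,\partial_x\phi-\int\varphi\,(\partial_x\phi)^2\le\|\Sigma\|_{L^2}\,\mathcal J_n^{1/2}+\|\varphi\|_\infty\,\mathcal J_n .
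\end{equation}
By scaling, $\E\|\Sigma\|_{L^2}^2\lesssim4^n$. A union bound over $O(8^n)$ cells shows that $\|\varphi\|_\infty\le2^{n/8}$ with probability tending to $1$.

The left-hand side of \eqref{eq:lower} equals $s_n^{-1}\int\chi\,\xi^\sharp\xi^n$, up to a term of order $2^{-n}s_n$ in $L^1(\Omega)$. The mean of $\int\chi\,\xi^\sharp\xi^n$ is a fixed positive multiple of $s_n^2$. The spectral density of $\xi^\sharp$ is $O(8^{-n}s_n^2)$, so Wick's formula bounds the variance of this integral by $C\,8^{-n}s_n^4\|\chi\|_{L^2}^2$. Hence $\int\varphi\,\xi^n\gtrsim s_n$ with probability tending to $1$.

Since $\liminf\PP(G_n)>0$, there is a constant $A$ such that, for all large $n$, the inequalities
\[
A^{-1}2^{7n/4}\le A\,2^n\mathcal J_n^{1/2}+2^{n/8}\mathcal J_n,\qquad\mathcal J_n\le C_n\int\chi_1+A
\]
hold together with positive probability. The first one forces $\mathcal J_n\gtrsim2^{3n/2}$, and the second one then gives the claim.
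\end{proof}

\subsection{A perturbation of the noise}

Let $\zeta=\xi^n-\xi^{n-1}$, which is independent of $\xi^{n-1}$. We cannot dilate all of $\zeta$ without making the laws mutually singular, so we dilate only the part that matters on $Q$.

Let $\mathbf g$ be a standard Gaussian vector whose coordinates span the same space as the variables
\[
\partial_t^a\partial_x^b\zeta(0),\qquad a<8\cdot4^n,\quad b<8\cdot2^n .
\]
Its dimension is $d_n\le64\cdot8^n$. Write $\zeta=\zeta^\parallel+\zeta^\perp$ with $\zeta^\parallel=\E[\zeta\,|\,\mathbf g]$. Given $\Lambda>0$, set
\[
\ep_n=\Lambda2^{-3n/2},\qquad\tilde\xi^n=\xi^n+\ep_n\zeta^\parallel .
\]
Let $\tilde Y_i^n$, $\tilde\phi_i^n$ and $\tilde G_n$ be defined as before, with $\tilde\xi^n$ in place of $\xi^n$ and with the same constants.

\begin{lemma}\label{lem:pert}
For every fixed $\Lambda$, we have $\sup_Q|\zeta^\perp|\to0$ in probability, and $\PP(E\setminus\tilde G_n)\to0$.
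\end{lemma}

\begin{proof}
For $|y|\le N$, the first $8N$ terms of the series of $e^{\imath y}$ approximate it within $e^{-N}$. Apply this to both factors of $e^{\imath\omega t}e^{\imath\eta x}$ in the spectral representation of $\zeta$. The resulting Taylor polynomial of $\zeta$ is a function of $\mathbf g$. Hence, for $z\in Q$,
\[
\|\zeta^\perp(z)\|_{L^2(\Omega)}\le3e^{-2^n}\|\zeta(0)\|_{L^2(\Omega)}.
\]
The derivatives of $\zeta^\perp$ have smaller variances than those of $\zeta$, and these grow polynomially in $2^n$. The first claim follows from Agmon's inequality $\|f\|_{L^\infty(Q)}^2\lesssim\|f\|_{L^2(Q)}\|f\|_{H^2(Q)}$.

The variables $\xi^{n-1}$, $\zeta^\perp$ and $\mathbf g$ are independent, and the perturbation replaces $\mathbf g$ with $(1+\ep_n)\mathbf g$. For large $n$, the corresponding density has squared $L^2$ norm
\[
\big(1-(2\ep_n+\ep_n^2)^2\big)^{-d_n/2}.
\]
This is bounded, because $d_n\ep_n^2\le64\Lambda^2$. Choose events $E_n$, measurable with respect to $\xi^{n-1}$, such that $\PP(E\triangle E_n)\to0$. The perturbation leaves $E_n$ unchanged. By the Cauchy--Schwarz inequality and \eqref{eq:good},
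\[
\PP(E_n\setminus\tilde G_n)\lesssim\PP(E_n\setminus G_n)^{1/2}\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}

Set $a=1/(10T)$ and $\Lambda=2a/\delta$. By \eqref{eq:good} and Lemmas \ref{lem:Cn} and \ref{lem:pert}, we can choose a large $n$ such that
\[
\frac{\ep_n}{1+\ep_n}(C_n-C_{n-1}-1)\ge a,
\]
and such that the event $G_{n-1}\cap G_n\cap\tilde G_n\cap\{\sup_Q|\zeta^\perp|\le1\}$ has positive probability. On this event, define
\[
\overline\phi=\frac{\tilde\phi_0^n+\ep_n\phi_0^{n-1}}{1+\ep_n},\qquad\underline\phi=\phi_1^n+at .
\]
By \eqref{eq:kpz} and the convexity of the square, we have in $Q$
\begin{align*}
\cl\overline\phi&\ge(\partial_x\overline\phi)^2+\xi^n-C_n+\frac{\ep_n}{1+\ep_n}\big(C_n-C_{n-1}-\zeta^\perp\big)\ \ge\ (\partial_x\overline\phi)^2+\xi^n-C_n+a,\\
\cl\underline\phi&=(\partial_x\underline\phi)^2+\xi^n-C_n+a .
\end{align*}
At $t=0$, we have $\underline\phi=\log\Psi_1\le0=\overline\phi$. On the sides $x=\pm1$,
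\[
\underline\phi\le\log0.77+0.1<\log0.98\le\overline\phi .
\]
The difference $\overline\phi-\underline\phi$ is a supersolution of a linear parabolic equation with bounded drift. By the maximum principle, $\underline\phi\le\overline\phi$ on $Q$. At the point $(T,0)$, this yields
\[
\log0.98+0.1\le\log1.02,
\]
which is false. The theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BH23} I. Bailleul and M. Hoshino: Random models on regularity-integrability structures. arXiv:2310.10202.

\bibitem{Bru18} Y. Bruned: Recursive formulae in regularity structures. \emph{Stoch. PDE: Anal. Comp.} \textbf{6} (2018).

\bibitem{BCCH21} Y. Bruned, A. Chandra, I. Chevyrev and M. Hairer: Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} \textbf{23} (2021).

\bibitem{BHZ19} Y. Bruned, M. Hairer and L. Zambotti: Algebraic renormalisation of regularity structures. \emph{Invent. Math.} \textbf{215} (2019).

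\bibitem{CH16} A. Chandra and M. Hairer: An analytic BPHZ theorem for regularity structures. arXiv:1612.08138.

\bibitem{Cha19} S. Chatterjee: A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} \textbf{47} (2019).

\bibitem{CDOT21} X. Chen, A. Deya, C. Ouyang and S. Tindel: A $K$-rough path above the space-time fractional Brownian motion. \emph{Stoch. PDE: Anal. Comp.} \textbf{9} (2021), 819--866.

\bibitem{DG26} K. Dareiotis and M. Gerencs\'er: It\^o perspective on variance renormalisation. arXiv:2603.22272.

\bibitem{De16} A. Deya: On a modelled rough heat equation. \emph{Probab. Theory Relat. Fields} \textbf{166} (2016), 1--65.

\bibitem{De17} A. Deya: Construction and Skorohod representation of a fractional $K$-rough path. \emph{Electron. J. Probab.} \textbf{22} (2017).

\bibitem{Du25} P. Duch: Flow equation approach to singular stochastic PDEs. \emph{Probab. Math. Phys.} \textbf{6} (2025).

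\bibitem{ES26} S. Esquivel and F. Schwarzfischer: A priori bounds for the generalized parabolic Anderson model in the full subcritical regime. arXiv:2608.22911.

\bibitem{GH26} M. Gerencs\'er and Y.-S. Hsu: Variance renormalisation in regularity structures -- the case of $2d$ gPAM. arXiv:2602.17369.

\bibitem{Hai14} M. Hairer: A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem{Hai25} M. Hairer: Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem{HL18} M. Hairer and C. Labb\'e: Multiplicative stochastic heat equations on the whole space. \emph{J. Eur. Math. Soc.} \textbf{20} (2018).

\bibitem{HP15} M. Hairer and \'E. Pardoux: A Wong--Zakai theorem for stochastic PDEs. \emph{J. Math. Soc. Japan} \textbf{67} (2015).

\bibitem{HS24} M. Hairer and R. Steele: The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

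\bibitem{HHLNT17} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel: Stochastic heat equation with rough dependence in space. \emph{Ann. Probab.} \textbf{45} (2017).

\bibitem{LOTT24} P. Linares, F. Otto, M. Tempelmayr and P. Tsatsoulis: A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} \textbf{237} (2024).

\bibitem{SS26} J. Sauer and R. Steele: Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime. arXiv:2609.09096.

\bibitem{SZZ26} H. Shen, R. Zhu and X. Zhu: Global well-posedness for generalized parabolic Anderson model on the whole plane. arXiv:2606.26681.

\end{thebibliography}

\end{document}
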